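\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dof}{\operatorname{dof}}

\title{Global rigidity of vertex splits with arbitrary overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruickshank proved Whiteley's conjecture that generic global rigidity in
\(\R^d\) is preserved by splitting a vertex into two adjacent vertices of
degree at least \(d+1\) with \(d-1\) common neighbours. We remove the
hypotheses on adjacency and on common neighbours, at an optimal cost.
Suppose that identifying two vertices of \(G\) loses at least \(d-k\) edges,
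and that the resulting graph stays globally rigid whenever at most \(k\) of
its other vertices are deleted. Then \(G\) is globally rigid if and only if
it is \((d+1)\)-connected. For \(d\geq2\), the number of deleted vertices
cannot be lowered. The case \(k=0\) contains Whiteley's conjecture and its
analogue for spider splitting. We also prove a sufficient condition and an
exact criterion for splitting a vertex into any number of vertices.
\end{abstract}

\maketitle

\section*{Statement on the use of artificial intelligence}

The proofs and the text of this paper were produced by Claude, an AI model,
starting from \cite{Cruickshank}. They have not been refereed or formally
verified.

\section{Introduction and statement of main results}

Whiteley showed that generic rigidity in \(\R^d\) is preserved when a vertex
is split into two adjacent vertices with \(d-1\) common neighbours
\cite{Whiteley90}. The same holds for \emph{spider splitting}, where the new
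vertices are nonadjacent and have \(d\) common neighbours; see
\cite{Whiteley96}. He conjectured that the first operation preserves generic
global rigidity if both new vertices have degree at least \(d+1\)
\cite{CW}. Jord\'an and Szabadka settled the planar case \cite{JS}.
Jord\'an and Tanigawa \cite{JT}, and Cruickshank, Jackson and Tanigawa
\cite{CJT}, obtained the conclusion under further hypotheses.
Cruickshank \cite[Theorem~1.2 and Corollary~1.5]{Cruickshank} has now proved
the conjecture in all dimensions, allowing \(d-1\) or more common neighbours.

We treat every split of a vertex into two, with or without an edge between
the new vertices and with any number of common neighbours. Each edge by which
the split falls short of Whiteley's count can be paid for by one unit of
vertex redundancy in the original graph, and this rate is optimal. We then
allow any number of new vertices. Our proofs use the radial deformation of
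stresses introduced in \cite{Cruickshank}, but not the main theorem of that
paper.

\subsection{Frameworks and stresses}

We fix \(d\geq1\) and work with finite simple graphs. The complete graph on a
set \(S\) is \(K(S)\). For a nonempty set \(T\subseteq V(G)\), the graph
\(G/T\) arises by identifying \(T\) to one vertex, always called \(w\), and
discarding loops and repeated edges. We write \(G/uv\) for \(G/\{u,v\}\),
whether or not \(uv\) is an edge. The \emph{torso} of \(G\) on
\(W\subseteq V(G)\) is the graph on \(W\) in which two vertices are adjacent
if \(G\) joins them by a path with no internal vertex in \(W\).

A \emph{realisation} of \(G\) is a map \(p:V(G)\to\R^d\). A family of vectors
is \emph{generic} over a field if its coordinates are algebraically
independent over that field, which by default is \(\Q\). Realisations are
\emph{equivalent} if they give each edge the same length, and
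\emph{congruent} if they give each pair of vertices the same distance. The
framework \((G,p)\) is \emph{globally rigid} if equivalence to \(p\) implies
congruence. For generic \(p\) this depends only on \(G\)
\cite{Connelly05,GHT}, and we then call \(G\) globally rigid.

A \emph{motion} of \((G,p)\) always means an infinitesimal motion, that is, a
map \(h:V(G)\to\R^d\) with
\[
  (p_x-p_{x'})\cdot(h_x-h_{x'})=0\qquad(xx'\in E(G)).
\]
The matrix of this system is the rigidity matrix \(R(G,p)\). A motion is
\emph{trivial on \(S\)} if \(h_x=a+Ap_x\) for all \(x\in S\), for some vector
\(a\) and skew-symmetric matrix \(A\). The framework is
\emph{infinitesimally rigid} if every motion is trivial on \(V(G)\). For
\(|V(G)|\geq d+1\), let \(\dof(G)\) be the dimension of the space of motions
of a generic realisation, minus \(\binom{d+1}2\). The graph is \emph{rigid}
if \(\dof(G)=0\), and \emph{redundantly rigid} if it stays rigid when any
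one edge is deleted.

A pair of vertices is \emph{linked} if adding it as an edge leaves the
motions of a generic realisation unchanged. It is \emph{globally linked} if,
for every generic \(p\), it has the same distance in all realisations
equivalent to \(p\). Let \(\widehat G\) be obtained from \(G\) by adding all
globally linked pairs as edges. Then \(G\) is globally rigid if and only if
\(\widehat G\) is, and every globally linked pair of \(\widehat G\) is an edge
of \(\widehat G\).

A \emph{stress} of \((G,p)\) is a vector \(\omega\in\ker R(G,p)^T\). Its
\emph{stress matrix} \(\Omega\) is defined by
\((\Omega f)_x=\sum_{x'\in N_G(x)}\omega_{xx'}(f_x-f_{x'})\). Suppose that
\(p\) affinely spans \(\R^d\). Then \(\ker\Omega\) contains the affine
functions of \(p\), and we say that \(\Omega\) has \emph{maximum rank} if its
rank is \(|V(G)|-d-1\). In that case \(\operatorname{im}\Omega\) is the space
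of affine dependences of \(p\). Moreover, if \(B\) indexes \(d+1\) affinely
independent points, then
\begin{equation}\label{eq:minor}
  \text{the principal submatrix of \(\Omega\) on \(V(G)\setminus B\) is nonsingular.}
\end{equation}
Indeed, if \(f\) vanishes on \(B\) and \(\Omega f\) vanishes off \(B\), then
\(\Omega f\) is an affine dependence supported on \(B\). So \(\Omega f=0\),
and \(f\) is an affine function vanishing on \(B\).

The following known results are used throughout.

\begin{theorem}\label{thm:known}
Let \(G\) have at least \(d+2\) vertices.
\begin{enumerate}
\item If \(G\) is globally rigid, then it is \((d+1)\)-connected and
redundantly rigid \cite{Hendrickson}, and every generic realisation has a
stress matrix of maximum rank \cite{GHT}.
\item If some infinitesimally rigid realisation of \(G\) is globally rigid,
or has a stress matrix of maximum rank, then \(G\) is globally rigid
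\cite{CW}.
\item The graph \(G\) is globally rigid in \(\R^d\) if and only if its cone
is globally rigid in \(\R^{d+1}\) \cite{CW}.
\end{enumerate}
\end{theorem}

\subsection{Main results}

Identifying \(u\) and \(v\) loses one edge for each common neighbour, and one
more if \(uv\) is an edge. Vertex splitting and spider splitting are the two
cases in which exactly \(d\) edges are lost.

\begin{theorem}\label{thm:two}
Let \(u,v\) be distinct vertices of a graph \(G\) with at least \(d+2\)
vertices, and put
\[
  k=\max\{0,\ d-|E(G)|+|E(G/uv)|\}.
\]
Suppose that \(G/uv-X\) is globally rigid for every set \(X\) of at most
\(k\) vertices of \(G-\{u,v\}\) that contains no common neighbour of \(u\)
and \(v\). Then the following are equivalent.
\begin{enumerate}
\item \(G\) is globally rigid.
\item \(G\) is \((d+1)\)-connected.
\item Both \(u\) and \(v\) have degree at least \(d+1\), and no set of \(d\)
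common neighbours separates them.
\end{enumerate}
\end{theorem}

The case \(uv\in E(G)\), \(k=0\) is Cruickshank's theorem. The case
\(uv\notin E(G)\), \(k=0\) says that a spider split of a globally rigid graph
is globally rigid exactly when it is \((d+1)\)-connected. The value of \(k\)
is best possible, and Hendrickson's necessary conditions on \(G\) do not
compensate for a smaller one.

\begin{theorem}\label{thm:sharp}
Let \(d\geq2\), \(m\geq0\) and \(\alpha\in\{0,1\}\), with
\(k=d-m-\alpha\geq1\). There is a \((d+1)\)-connected graph \(G\), with
vertices \(u,v\) joined by \(\alpha\) edges and having \(m\) common
neighbours, that satisfies the hypothesis of Theorem~\ref{thm:two} for all
\(X\) with \(|X|\leq k-1\) but is not globally rigid. For \(\alpha=1\) and
\((d,k)\in\{(3,2),(6,1)\}\), the graph can be chosen redundantly rigid.
\end{theorem}

We turn to splits into a set \(T\) of any size. Call a graph \(H\)
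\emph{\(k\)-redundant off \(S\)} if \(|V(H)|\geq d+k+2\) and \(H-X\) is
globally rigid for all \(X\subseteq V(H)\setminus S\) with \(|X|\leq k\).

Put \(U=V(G)\setminus T\), and choose jointly generic maps \(n:U\to\R^d\) and
\(y:T\to\R^d\). One should picture \(T\) as a tiny cluster of shape \(y\),
from which the vertex \(x\in U\) is seen in the direction \(n_x\). Let \(Z\)
be the space of maps \(z:T\to\R^d\) such that
\begin{align*}
  (y_i-y_j)\cdot(z_i-z_j)&=0&&\text{if }ij\in E(G[T]),\\
  n_x\cdot(z_i-z_j)&=0&&\text{if \(x\in U\) is adjacent to both \(i\) and \(j\).}
\end{align*}
The constant maps lie in \(Z\), and we call \(\delta(G,T)=\dim Z-d\) the
\emph{local freedom} of the split. For \(T=\{u,v\}\) it equals the number
\(k\) in Theorem~\ref{thm:two}. We call \(T\) \emph{anchored} if, for some
generic \((n,y)\), the only solution \(y':T\to\R^d\) of
\begin{equation}\label{eq:anchor}
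  \|y'_i-y'_j\|=\|y_i-y_j\|\quad(ij\in E(G[T])),\qquad
  n_x\cdot y'_i=n_x\cdot y_i\quad(ix\in E(G),\ i\in T,\ x\in U)
\end{equation}
is \(y'=y\). This holds whenever each vertex of \(T\) has at least \(d\)
neighbours in \(U\), which is Whiteley's degree condition when \(T\) is an
edge.

\begin{theorem}\label{thm:connected}
Let \(T\) be anchored and induce a connected subgraph of \(G\). Suppose that
\(G/T\) is \(\delta(G,T)\)-redundant off \(C\cup\{w\}\), for some set
\(C\subseteq U\) of size \(d\). Then \(G\) is globally rigid.
\end{theorem}

If the freedom of the split is measured against \(d\) outside vertices only,
we can drop both assumptions on \(T\) and obtain an exact criterion.

\begin{theorem}\label{thm:exact}
Let \(T\ne\varnothing\) and \(C\) be disjoint sets of vertices of \(G\), with
\(|C|=d\). Put \(F=G[T\cup C]\cup K(C)\) and \(k=\dof(F)\), and suppose that
\(G/T\) is \(k\)-redundant off \(C\cup\{w\}\). Let \(G^*\) be obtained from
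\(G\) by making \(D\cup C\) complete for each component \(D\) of
\(G-(T\cup C)\). Then \(G\) is globally rigid if and only if \(G^*\) is.
When \(k=0\), this holds if and only if the torso of \(G\) on \(T\cup C\) is
globally rigid.
\end{theorem}

For example, suppose that \(F\) is rigid and that every vertex of \(T\) has a
neighbour in one fixed component of \(G-(T\cup C)\). If \(G/T\) is globally
rigid, then the torso is complete, so \(G\) is globally rigid. Torsos on
rigid subgraphs were used to study global rigidity by Jord\'an and Vill\'anyi
\cite{JV}. When \(C\) is already a clique of \(G\), the case \(k=0\) is close
to what their results give in combination with \cite{Cruickshank}.
Theorems~\ref{thm:connected} and~\ref{thm:exact} do not contain one another,
and we do not have an exact criterion in terms of \(\delta(G,T)\) for every
set \(T\).

Section~\ref{sec:radial} turns vertex redundancy into a statement about
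motions of \(G/T-w\). Section~\ref{sec:connected} uses it to prove
Theorem~\ref{thm:connected}. Section~\ref{sec:spider} treats spider splits and
proves Theorem~\ref{thm:two}. Sections~\ref{sec:exact} and~\ref{sec:sharp}
prove Theorems~\ref{thm:exact} and~\ref{thm:sharp}.

\section{Radial deformation and vertex redundancy}\label{sec:radial}

\subsection{Two preliminary lemmas}

The first lemma is standard; part (2) is the idea behind Connelly's stress
criterion \cite{Connelly05}.

\begin{lemma}\label{lem:fibre}
Let \(f:\R^a\to\R^b\) be a polynomial map with coefficients in a field
\(\K\subseteq\R\). Let \(y\) be generic over \(\K\), and let \(f(y')=f(y)\).
\begin{enumerate}
\item The transcendence degree of \(\K(y,y')\) over \(\K(y)\) is at most
\(\dim\ker df(y)\).
\item \(\operatorname{im}df(y')\subseteq\operatorname{im}df(y)\).
\item If \(y\) is the only point of its fibre, then \(\ker df(y)=0\).
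\end{enumerate}
\end{lemma}

\begin{proof}
The rank \(r\) of \(df(y)\) is the maximum rank of \(df\), and
\(\K(f(y))\) has transcendence degree \(r\) over \(\K\). This field lies in
both \(\K(y)\) and \(\K(y')\), and \(\K(y')\) has transcendence degree at
most \(a-r\) over it. This gives (1). The point \(f(y)\) is a generic, hence
smooth, point of the Zariski closure of the image of \(f\). The tangent space
there has dimension \(r\) and contains both images in (2). Part (3) follows
from the constant rank theorem.
\end{proof}

Part (2) of the next lemma is a local form of a lemma of Tanigawa
\cite[Lemma~4.1]{Tanigawa}; see also \cite{JJS}.

\begin{lemma}\label{lem:vertex}
Let \(x\in V(G)\) and \(S\subseteq N_G(x)\), with \(|S|\geq d+1\).
\begin{enumerate}
\item If \(\dof(G-x)\leq\dof(G)\), then every pair in \(S\) is linked in
\(G-x\).
\item If every pair in \(S\) is linked in \(G-x\), then every pair in \(S\)
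is globally linked in \(G\).
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a pair in \(S\) is not linked in \(G-x\). Add it to a maximal
independent edge set of \(G-x\), and perform a \(1\)-extension on it with new
vertex \(x\). This preserves independence
\cite[Theorem~11.1.7]{Whiteley96}, so the generic rank of \(G\) exceeds that
of \(G-x\) by at least \(d+1\). This proves (1).

For (2), we may assume that \(|S|=d+1\). Let \(p\) be generic and \(q\)
equivalent to it. Let \(\mathbb L\) be the field of real numbers algebraic
over the coordinates of \(p\) on \(G-x\). The squared distance of a linked
pair satisfies a polynomial equation, valid for all realisations, whose
coefficients are rational polynomials in the squared edge lengths and whose
leading coefficient is nonzero at \(p\). Hence all distances within \(q|_S\)
lie in \(\mathbb L\). After an isometry, \(q|_S\) has coordinates in
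\(\mathbb L\).

Subtracting the equations \(\|q_x-q_a\|^2=\|p_x-p_a\|^2\), \(a\in S\), from
one another expresses \(p_x\) as an affine function of \(q_x\) over
\(\mathbb L\). This function is invertible, since \(p_x\) is generic over
\(\mathbb L\). Let \(\varphi\) be its inverse. The equations
\(\|\varphi(\xi)-q_a\|^2=\|\xi-p_a\|^2\) hold at \(\xi=p_x\), and so hold for
all \(\xi\). Taking \(\xi=p_b\) with \(b\in S\) gives first
\(\varphi(p_b)=q_b\), and then \(\|q_b-q_a\|=\|p_b-p_a\|\).
\end{proof}

A vertex is \emph{simplicial} if its neighbourhood is a clique. If \(D\)
induces a connected subgraph and consists of simplicial vertices, then \(D\)
and its neighbours together form a clique. This is because a shortest path
through \(D\) cannot have a simplicial internal vertex.

\subsection{Common setup}

Let \(H\) be a graph with a vertex \(w\). Put \(U=V(H)\setminus\{w\}\), let
\(C\subseteq U\) have size \(d\), and put \(O=U\setminus C\). Let
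\(n:U\to\R^d\) be generic, and let \(\K\subseteq\R\) be a countable field
containing its coordinates. Choose numbers \(t_x\), \(x\in O\), that are
algebraically independent over \(\K\), and put \(t_c=1\) for \(c\in C\).
Define
\begin{equation}\label{eq:setup}
  p_w=0,\qquad p_x=n_x/t_x\quad(x\in U).
\end{equation}
Then \(p\) is a translate of a generic realisation of \(H\).

We need the following part of Cruickshank's radial deformation
\cite[Lemma~4.1]{Cruickshank}.

\begin{lemma}\label{lem:radial}
Let \(p\) be a realisation of a graph with \(p_w=0\), and let \(\omega\) be a
stress with matrix \(\Omega\). Suppose that \(\eta_w=0\) and that
\(\gamma=\Omega\eta\) is supported on \(w\) and its neighbours. For small
\(\tau\), put \(\lambda_x=1-\tau\eta_x\). Then the realisation
\(q_x=p_x/\lambda_x\) has a stress \(\omega'\) with
\(\omega'_{wx}=\lambda_x(\omega_{wx}-\tau\gamma_x)\) for every neighbour \(x\)
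of \(w\).
\end{lemma}

\begin{proof}
Put \(\omega'_{xx'}=\lambda_x\lambda_{x'}\omega_{xx'}\) on edges avoiding
\(w\). For \(x\ne w\), summing over the neighbours \(x'\) of \(x\) gives
\[
  \sum_{x'}\omega'_{xx'}(q_x-q_{x'})
  =\lambda_x\sum_{x'}\omega_{xx'}(p_x-p_{x'})
   +p_x\sum_{x'}\omega_{xx'}(\lambda_{x'}-\lambda_x)-\tau\gamma_xp_x .
\]
The first sum on the right is zero and the second is \(\tau\gamma_x\). So
\(x\) is in equilibrium. The forces at all vertices add up to zero, so \(w\)
is in equilibrium too.
\end{proof}

\subsection{Motions with few parameters}

The next proposition is the main new step. It shows that each unit of
redundancy removes one free parameter from a motion of \(H-w\).

\begin{proposition}\label{prop:key}
In the setting of \eqref{eq:setup}, let \(H\) be \(k\)-redundant off
\(C\cup\{w\}\). Let \(h\) be a motion of \((H-w,p)\), and put
\(s_x=n_x\cdot h_x\) for \(x\in N_H(w)\). If \(\K(s)\) has transcendence
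degree at most \(k\) over \(\K\), then \(h\) is trivial. In particular, there
is a vector \(a\) with \(s_x=n_x\cdot a\) for all \(x\in N_H(w)\).
\end{proposition}

\begin{proof}
The field \(\K(s,t)\) has transcendence degree at least \(|O|-k\) over
\(\K(s)\). So there is \(X\subseteq O\), with \(|X|\leq k\), such that the
numbers \(t_x\), \(x\in O\setminus X\), are algebraically independent over
\(\K(s)\). Put \(H'=H-X\) and \(N'=N_H(w)\setminus X\).

Let \(t'\) arise by varying these numbers, and let \(p'\) be the realisation
of \(H'\) given by \eqref{eq:setup} with \(t'\) in place of \(t\). Consider
the following linear system in \(g\):
\[
  g\text{ is a motion of }(H'-w,p'),\qquad n_x\cdot g_x=s_x\quad(x\in N').
\]
Its coefficients are rational functions of \(t'\) over \(\K(s)\), and \(h\)
solves it at the generic point \(t'=t\). Its matrix and its augmented matrix
therefore have the same generic rank, and the system is solvable for all
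\(t'\) near \(t\). Extend a solution by \(g_w=0\). For every stress
\(\omega'\) of \((H',p')\), the identity \(\omega'^TR(H',p')g=0\) reads
\begin{equation}\label{eq:work}
  \sum_{x\in N'}\omega'_{wx}\,s_x/t'_x=0.
\end{equation}

Since \(H'\) is globally rigid, \((H',p)\) has a stress \(\omega\) whose
matrix \(\Omega\) has maximum rank. Take any linear dependence
\(\sum_{x\in N'}\beta_xn_x=0\). The numbers \(\gamma_x=\beta_xt_x\), together
with a suitable \(\gamma_w\), form an affine dependence of \(p\). Hence
\(\gamma=\Omega\eta\) for some \(\eta\). After subtracting an affine function,
we may assume that \(\eta\) vanishes on \(C\cup\{w\}\). The realisation in
Lemma~\ref{lem:radial} is then \(p'\) for \(t'_x=\lambda_xt_x\). So
\eqref{eq:work} gives
\[
  \sum_{x\in N'}(\omega_{wx}-\tau\gamma_x)\,s_x/t_x=0
\]
for all small \(\tau\). The coefficient of \(\tau\) shows that
\(\sum_{x\in N'}\beta_xs_x=0\). As \(\beta\) was arbitrary, there is a vector
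\(a\) with \(s_x=n_x\cdot a\) for all \(x\in N'\).

Setting \(h_w=a\) now turns \(h\) into a motion of \((H',p)\), which must be
trivial. After subtracting a trivial motion, \(h\) vanishes on
\(U\setminus X\). Each \(x\in X\) has degree at least \(d+1\) in the globally
rigid graph \(H-(X\setminus\{x\})\), and so has at least \(d\) neighbours in
\(U\setminus X\). Hence \(h_x=0\) as well. Finally, if \(h_x=a+Ap_x\) with
\(A\) skew-symmetric, then \(n_x\cdot h_x=n_x\cdot a\), because \(n_x\) is
parallel to \(p_x\).
\end{proof}

\section{Connected splits: passing to the limit}\label{sec:connected}

Let \(H=G/T\), let \((n,y)\) be generic, and define \(p\) by
\eqref{eq:setup} with \(\K=\Q(n,y)\). Let \(\mathcal M\) be the space of maps
\(h:V(G)\to\R^d\) such that
\begin{equation}\label{eq:limit}
\begin{aligned}
  (p_x-p_{x'})\cdot(h_x-h_{x'})&=0&&(xx'\in E(G[U])),\\
  n_x\cdot(h_x-h_i)&=0&&(ix\in E(G),\ i\in T,\ x\in U),\\
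  (y_i-y_j)\cdot(h_i-h_j)&=0&&(ij\in E(G[T])).
\end{aligned}
\end{equation}
Say that realisations \(M^\varepsilon\) of \(G\) \emph{collapse to \((p,y)\)}
if, as \(\varepsilon\to0\),
\[
  M^\varepsilon_x\to p_x,\qquad M^\varepsilon_i\to0,\qquad
  (M^\varepsilon_i-M^\varepsilon_j)/\varepsilon\to y_i-y_j
  \qquad(x\in U,\ i,j\in T).
\]
One such family is given by \(P^\varepsilon_x=p_x\) and
\(P^\varepsilon_i=\varepsilon y_i\).

\begin{lemma}\label{lem:collapse}
If \(M^\varepsilon\) collapses to \((p,y)\), then for small
\(\varepsilon>0\) the space of motions of \((G,M^\varepsilon)\) has dimension
at most \(\dim\mathcal M\).
\end{lemma}

\begin{proof}
Divide the rows of \(R(G,M^\varepsilon)\) indexed by \(E(G[T])\) by
\(\varepsilon\), and multiply each row \(ix\) by \(t_x\). The result
converges to the matrix of \eqref{eq:limit}, and rank is lower semicontinuous.
\end{proof}

For the rest of this section, assume the hypotheses of
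Theorem~\ref{thm:connected}. Choose \((n,y)\) so that \eqref{eq:anchor} has
only the solution \(y\). Put \(\delta=\delta(G,T)\) and fix \(i_0\in T\).

\begin{claim}\label{cl:rigid}
If \(M^\varepsilon\) collapses to \((p,y)\), then \((G,M^\varepsilon)\) is
infinitesimally rigid for small \(\varepsilon>0\).
\end{claim}

\begin{proof}
Let \(h\in\mathcal M\), and subtract a constant so that \(h_{i_0}=0\). Then
\(h|_T\) lies in \(\{z\in Z:z_{i_0}=0\}\), a space of dimension \(\delta\)
defined over \(\K\). For every edge \(ix\) leaving \(T\) we have
\(n_x\cdot h_x=n_x\cdot h_i\). So these numbers generate an extension of
\(\K\) of transcendence degree at most \(\delta\).
Proposition~\ref{prop:key} gives \(h_x=a+Ap_x\) on \(U\), with \(A\)
skew-symmetric. Then \(h|_T-a\) solves the linearisation of
\eqref{eq:anchor} at \(y\), so it is zero by Lemma~\ref{lem:fibre}(3). Hence
\(\dim\mathcal M\leq\binom{d+1}2\), and Lemma~\ref{lem:collapse} applies.
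\end{proof}

The next proof starts with a compactness argument like that of
\cite[Lemma~4.1]{JV}, and ends with the averaging method; see \cite{CW}.

\begin{claim}\label{cl:global}
The framework \((G,P^\varepsilon)\) is globally rigid for small
\(\varepsilon>0\).
\end{claim}

\begin{proof}
Suppose that, along a sequence \(\varepsilon\to0\), there are realisations
\(Q=Q^\varepsilon\) equivalent but not congruent to \(P^\varepsilon\).
Translate \(Q\) so that \(Q_{i_0}=0\). Then apply an orthogonal map that
minimises \(\sum_{x\in U}\|Q_x-p_x\|^2\). Since \(G[T]\) and \(G\) are
connected, \(Q_i=O(\varepsilon)\) for \(i\in T\), and \(Q\) is bounded.

Let \(\bar Q\) be the realisation of \(H\) that agrees with \(Q\) on \(U\) and
has \(\bar Q_w=0\). Its squared edge lengths differ from those of \(p\) by
\(O(\varepsilon)\). As \((H,p)\) is globally rigid, every limit point of
\(\bar Q\) is an orthogonal image of \(p\). The minimality then forces
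\(\bar Q\to p\).

Put \(g=\bar Q-p\). By minimality, \(g\) lies in the space of maps that vanish
at \(w\) and are orthogonal to \(x\mapsto Ap_x\) for all skew-symmetric
\(A\). Since \((H,p)\) is infinitesimally rigid, \(R(H,p)\) is injective on
this space. The vector of differences of squared edge lengths is
\(2R(H,p+g/2)g\), and \(p+g/2\to p\). It follows that \(g=O(\varepsilon)\).

We may therefore pass to a subsequence along which
\[
  (Q_x-p_x)/\varepsilon\to h_x+b\quad(x\in U),\qquad
  Q_i/\varepsilon\to y'_i+b\quad(i\in T),
\]
where the vector \(b\) is chosen so that \(y'_{i_0}=y_{i_0}\). Take the
leading term in each edge equation. This shows that \(h\) is a motion of
\((H-w,p)\), that \(\|y'_i-y'_j\|=\|y_i-y_j\|\) for \(ij\in E(G[T])\), and
that
\begin{equation}\label{eq:slide}
  n_x\cdot h_x=n_x\cdot(y'_i-y_i)\qquad(ix\in E(G),\ i\in T,\ x\in U).
\end{equation}

Consider the polynomial map over \(\Q(n)\) that records \(y_{i_0}\), the
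squared lengths of the edges of \(G[T]\), and the numbers
\(n_x\cdot(y_i-y_j)\) for \(x\in U\) adjacent to both \(i\) and \(j\). It takes
the same value at \(y\) and \(y'\). The kernel of its derivative at \(y\) is
\(\{z\in Z:z_{i_0}=0\}\). By Lemma~\ref{lem:fibre}(1), the field \(\K(y')\)
has transcendence degree at most \(\delta\) over \(\K\).
Proposition~\ref{prop:key} now gives a vector \(a\) such that the left side of
\eqref{eq:slide} is always \(n_x\cdot a\). Hence \(y'-a\) solves
\eqref{eq:anchor}, and so \(y'-a=y\).

The midpoints \(M^\varepsilon=(P^\varepsilon+Q^\varepsilon)/2\) therefore
collapse to \((p,y)\), and are infinitesimally rigid by Claim~\ref{cl:rigid}.
For any two vertices \(i,j\) of \(G\), omitting superscripts, we have
\[
  \|Q_i-Q_j\|^2-\|P_i-P_j\|^2
  =2(M_i-M_j)\cdot\bigl((Q_i-P_i)-(Q_j-P_j)\bigr).
\]
The left side vanishes on edges, so \(Q-P\) is a motion of \((G,M)\). This
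motion is trivial, so the right side vanishes for all pairs. Thus \(Q\) is
congruent to \(P\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Apply Theorem~\ref{thm:known}(2) to \((G,P^\varepsilon)\), using
Claims~\ref{cl:rigid} and~\ref{cl:global}.
\end{proof}

\section{Spider splits and splits into two vertices}\label{sec:spider}

When \(u\) and \(v\) are nonadjacent, an equivalent realisation need not keep
them close together, so we construct a stress matrix instead. The
perturbation used below is a transversality argument of the kind introduced
by Colin de Verdi\`ere \cite{CdV}; see \cite{CGT} for related
parametrisations of stresses.

\begin{proposition}\label{prop:spider}
Let \(C\) be a set of \(d\) common neighbours of \(u\) and \(v\), and suppose
that \(G-C\) contains a path from \(u\) to \(v\). If \(H=G/uv\) is globally
rigid and has at least \(d+2\) vertices, then \(G\) is globally rigid.
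\end{proposition}

\begin{proof}
If \(uv\in E(G)\), apply Theorem~\ref{thm:connected}. So let the path be
\(u,x_1,\ldots,x_l,v\), with \(l\geq1\) and \(uv\notin E(G)\). Put
\(B=C\cup\{w\}\) and \(O=V(H)\setminus B\). Let \(p\) be a generic
realisation of \(H\), with a stress matrix \(\Omega\) of maximum rank. Say that
a symmetric matrix \emph{fits} a graph if its entries vanish at all pairs of
distinct nonadjacent vertices.

We first show that the blocks \(\Omega_{OO}\) and \(\Omega_{Ow}\) can be
perturbed freely. By \eqref{eq:minor}, the Schur complement
\[
  \sigma(M)=M_{BB}-M_{BO}M_{OO}^{-1}M_{OB}
\]
is defined for \(M\) near \(\Omega\). It vanishes exactly when \(M\) has
nullity \(d+1\). Its derivative at \(\Omega\) is
\(\Delta\mapsto\Phi^T\Delta\Phi\), where row \(x\) of \(\Phi\) is the vector
\(\phi_x\) of barycentric coordinates of \(p_x\) with respect to \(p|_B\).

Restrict this derivative to matrices \(\Delta\) that fit \(H\) and are
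supported on the rows and columns of \(C\) together with the entry
\((w,w)\). Let \(S\) be a symmetric matrix orthogonal to the image. For
\(c\in C\), we have \(\phi_c^TS\phi_x=0\) whenever \(x\) is equal or adjacent
to \(c\). These vectors \(\phi_x\) span \(\R^B\), so \(S\phi_c=0\). Also
\(\phi_w^TS\phi_w=0\), and hence \(S=0\). The restricted derivative is thus
surjective. By the implicit function theorem, any blocks near
\(\Omega_{OO},\Omega_{Ow}\) with the required zero entries are the blocks of a
matrix \(M\) near \(\Omega\) that fits \(H\) and has nullity \(d+1\).

Now consider the linear space of triples \((A,b,b')\), where \(A\) fits
\(H[O]\) and the vectors \(b,b'\in\R^O\) are supported on \(N_G(u)\) and
\(N_G(v)\) respectively. The rational function \(b^TA^{-1}b'\) is not
identically zero on this space. To see this, let \(b,b'\) be the unit vectors
at \(x_1,x_l\), and let \(A=I-\tau J\), where \(J\) is the adjacency matrix of
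\(H[O]\) and \(\tau>0\) is small. Then \(A^{-1}=\sum_{j\geq0}\tau^jJ^j\) has a
positive entry at \((x_1,x_l)\). So we can choose a triple with
\(b^TA^{-1}b'\ne0\) and with \((A,b+b')\) arbitrarily close to
\((\Omega_{OO},\Omega_{Ow})\). Let \(M\) be a corresponding matrix.

Let \(f\in\ker M\) equal \(1\) on \(B\); it is close to the all-ones vector.
Conjugating by \(\operatorname{diag}(f)\), that is, replacing \(M\) by
\(\operatorname{diag}(f)M\operatorname{diag}(f)\) and rescaling \(A,b,b'\)
accordingly, leaves \(b^TA^{-1}b'\) unchanged and makes the row sums of \(M\)
zero. Then \(M\) is the matrix of a stress \(\omega\) of a realisation \(q\)
that is close to \(p\) and agrees with it on \(B\). In particular, \((H,q)\) is
infinitesimally rigid.

Realise \(G\) by placing both \(u\) and \(v\) at \(q_w\). The edges to \(C\)
force \(h_u=h_v\) in every motion, so this framework is infinitesimally rigid.
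Keep \(\omega\) on the edges avoiding \(u\) and \(v\), and put
\(\omega_{ux}=-b_x\) and \(\omega_{vx}=-b'_x\) for \(x\in O\). The vectors
\(q_c-q_w\), \(c\in C\), form a basis, so we can choose the weights
\(\omega_{uc}\) to put \(u\) in equilibrium. Setting
\(\omega_{vc}=\omega_{wc}-\omega_{uc}\) completes a stress of \(G\).

The matrix of this stress has \(A\) as its block on \(O\). The Schur
complement of this block has the nonzero entry \(-b^TA^{-1}b'\) at
\((u,v)\). So the rank is at least \(|O|+1=|V(G)|-d-1\), and
Theorem~\ref{thm:known}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Theorem~\ref{thm:known}(1) gives (1)\(\Rightarrow\)(2), and
(2)\(\Rightarrow\)(3) is immediate. Assume (3), and put \(H=G/uv\). If
\(|V(G)|=d+2\), then \(H\) is complete, and the degree conditions make \(G\)
complete. So let \(|V(H)|\geq d+2\).

Let \(C_0\) be the set of common neighbours of \(u\) and \(v\), and let
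\(\alpha\in\{0,1\}\) be the number of edges joining them. If \(k\geq1\), then
\(|C_0|+\alpha=d-k\), and
\[
  \deg_H(w)=\deg_G(u)+\deg_G(v)-|C_0|-2\alpha\geq d+k+1 .
\]
In all cases, therefore, \(H\) is \(k\)-redundant off \(C_0\cup\{w\}\).

Suppose that \(uv\in E(G)\). The set \(\{u,v\}\) is connected and anchored,
and its local freedom is \(k\). Choose a set \(C\) of \(d\) other vertices,
containing \(C_0\) if \(k\geq1\). Theorem~\ref{thm:connected} gives (1).

Suppose that \(uv\notin E(G)\). If \(k=0\), apply
Proposition~\ref{prop:spider}. Otherwise \(|C_0|\leq d-1\). Put
\(D=V(G)\setminus(C_0\cup\{u,v\})\), and let \(x\in D\). The graph \(G-x+uv\)
satisfies the hypotheses of the theorem with \(k-1\) in place of \(k\), and
it satisfies (3). By the previous paragraph it is globally rigid. Hence it is
redundantly rigid, and so \(G-x\) is rigid. Since
\(\deg_G(x)\geq\deg_H(x)\geq d+1\), Lemma~\ref{lem:vertex}(2) applied to
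\(\widehat G\) shows that \(x\) is simplicial in \(\widehat G\).

As \(H\) is \((d+1)\)-connected, \(D\) induces a connected subgraph and each
vertex of \(C_0\) has a neighbour in \(D\). So do \(u\) and \(v\), by their
degrees. Thus \(\widehat G\) is complete, and \(G\) is globally rigid.
\end{proof}

\section{The exact criterion}\label{sec:exact}

\subsection{Sending \(C\) to infinity}

Let \(F\) be any graph on \(T\cup C\) in which \(C\) is a clique of size
\(d\), and let \((n,y)\) be generic. Let \(f_F\) be the polynomial map in
\(y\) that records \(\|y_i-y_j\|^2\) for the edges \(ij\) of \(F[T]\), and
\(n_c\cdot y_i\) for the edges \(ic\) from \(T\) to \(C\). Put
\(Z_F=\ker df_F(y)\). This space is defined over the field \(\K_1\) generated
by the coordinates of \(y\) and of the vectors \(n_c\), \(c\in C\). The
following lemma is an instance of the projective invariance of stresses.

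\begin{lemma}\label{lem:projective}
We have \(\dim Z_F=\dof(F)\). If \(F\) is globally rigid, then \(y\) is the
only point of its fibre under \(f_F\).
\end{lemma}

\begin{proof}
Let \(\mu_i-1\) be the sum of the coordinates of \(y_i\) in the basis
\((n_c)_{c\in C}\). Put \(r_i=y_i/\mu_i\) and \(r_c=n_c\). This change of
variables is birational, so \(r\) is a generic realisation of \(F\). The
vectors \(\hat r_i=(y_i,1)/\mu_i\) and \(\hat r_c=(n_c,0)\) are its images
under an affine embedding of \(\R^d\) in \(\R^{d+1}\) that misses the origin.

A weighting \(\omega\) of the edges meeting \(T\) is thus in equilibrium at
\(i\in T\) if and only if \(\sum_x\omega_{ix}\hat r_x\) is a multiple of
\(\hat r_i\). With \(\omega'_{ij}=\omega_{ij}/(\mu_i\mu_j)\) and
\(\omega'_{ic}=\omega_{ic}/\mu_i\), these conditions become
\begin{equation}\label{eq:slider}
  \sum_{j\in N_F(i)\cap T}\omega'_{ij}(y_i-y_j)
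  =\sum_{c\in N_F(i)\cap C}\omega'_{ic}\,n_c\qquad(i\in T).
\end{equation}
Up to rescaling the weights, these equations define the left kernel of
\(df_F(y)\). So \(df_F(y)\) has the same size and rank as the submatrix of
\(R(F,r)\) given by the columns of \(T\) and the edges meeting \(T\). The
kernel of that submatrix consists of the motions vanishing on \(C\). Since
\(C\) is a clique of size \(d\), it has dimension \(\dof(F)\).

Let \(F\) be globally rigid. Then every \(c\in C\) has a neighbour in \(T\),
and the case \(|T|=1\) is clear. Otherwise take a stress \(\omega\) of
\((F,r)\) whose matrix \(\Omega\) has maximum rank. The block \(\Omega_{TT}\)
annihilates \((1/\mu_i)_{i\in T}\), because the last coordinate of \(\hat r\)
is an affine function. By \eqref{eq:minor}, it has rank \(|T|-1\). The
Laplacian \(L\) of the weights \(\omega'_{ij}\) on \(F[T]\) equals
\(\operatorname{diag}(\mu)^{-1}\Omega_{TT}\operatorname{diag}(\mu)^{-1}\), so
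its kernel consists of the constants.

If \(f_F(y')=f_F(y)\), then Lemma~\ref{lem:fibre}(2) shows that \(y'\)
satisfies \eqref{eq:slider} with the same weights. Hence \(L(y'-y)=0\), and
\(y'-y\) is a constant vector. It is orthogonal to every \(n_c\), so it is
zero.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:exact}. Put \(H=G/T\) and
\(O=U\setminus C\). For \(X\subseteq O\) with \(|X|\leq k\), the graph \(H-X\)
is \((d+1)\)-connected. Hence
\begin{equation}\label{eq:attach}
  \text{each \(c\in C\) has a neighbour in each component of \(G[O\setminus X]\).}
\end{equation}
In particular, \(G\) and \(G^*\) have the same torso \(\Theta\) on
\(T\cup C\).

If \(G\) is globally rigid, then so is its supergraph \(G^*\). Also, every
torso of a globally rigid graph is globally rigid. Indeed, a realisation of
the torso equivalent to a generic one extends to an equivalent realisation of
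the whole graph, by moving each outside component together with its
neighbours. It remains to deduce global rigidity of \(G\) from that of
\(\Theta\) when \(k=0\), and from that of \(G^*\) when \(k\geq1\).

\subsection{The case \(k=0\)}

Suppose that \(\Theta\) is globally rigid. We use induction on the number of
components of \(G[T]\).

First let \(G[T]\) be connected. Lemma~\ref{lem:projective} gives \(Z_F=0\).
For \(z\in Z\), there is a vector \(a\) with \(n_c\cdot a=n_c\cdot z_i\) for
all edges \(ic\) from \(T\) to \(C\). Then \(z-a\in Z_F\), so
\(\delta(G,T)=0\).

To see that \(T\) is anchored, let \(y'\) solve \eqref{eq:anchor}. Then
\(f_F(y')=f_F(y)\), so \(y'\) is algebraic over \(\K_1\) by
Lemma~\ref{lem:fibre}(1). If \(i\in T\) has a neighbour \(x\in O\), then
\(n_x\cdot(y'_i-y_i)=0\). Since \(n_x\) is generic over \(\K_1\), this forces
\(y'_i=y_i\). Every edge of \(\Theta\) outside \(F\) has its ends among these
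vertices \(i\) and \(C\). So \(f_\Theta(y')=f_\Theta(y)\), and
Lemma~\ref{lem:projective} gives \(y'=y\). Theorem~\ref{thm:connected} now
shows that \(G\) is globally rigid.

Next let \(T=T'\sqcup T''\), with both parts nonempty and no edge between
them. The motions of \(F\) vanishing on \(C\) split as a direct sum, so
\(F[T'\cup C]\) and \(F[T''\cup C]\) are rigid. In particular, each
\(c\in C\) has neighbours in both \(T'\) and \(T''\). Put \(G_1=G/T''\) and
\(G_2=G_1/T'\). Since \(\Theta\) is \((d+1)\)-connected, \(G-C\) contains a
path from \(T'\) to \(T''\). Proposition~\ref{prop:spider} therefore makes
\(G_2\) globally rigid.

The torsos of \(G\) on \(T'\cup C\) and on \(T''\cup C\) are torsos of
\(\Theta\), so they are globally rigid. The torso of \(G_1\) on \(T'\cup C\)
contains the first of them as a spanning subgraph. The induction hypothesis
for \((G_1,T')\) shows that \(G_1\) is globally rigid. The induction
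hypothesis for \((G,T'')\) then shows that \(G\) is globally rigid.

\subsection{The case \(k\geq1\)}

We show that \(G^*\subseteq\widehat G\), which suffices. Call a set
\(X\subseteq O\) with \(|X|\leq k\) \emph{loose} if a generic realisation of
\(G-X\) has a motion that is not trivial on \(U\setminus X\).

\begin{claim}\label{cl:upper}
If \(X\) is loose, then \(\dof(G-X)\leq k-1\).
\end{claim}

\begin{proof}
Form the space \(\mathcal M\) of \eqref{eq:limit} for the graph \(G-X\). It is
the direct sum of the constants and the subspace \(\mathcal M_0\) on which
\(n_c\cdot h_c=0\) for all \(c\in C\). Restriction to \(T\) is a linear map
\(\rho:\mathcal M_0\to Z_F\). Its kernel consists of the motions of
\((H-X,p)\) vanishing at \(w\), so it has dimension \(\binom d2\).
Lemmas~\ref{lem:collapse} and~\ref{lem:projective} give
\[
  \dof(G-X)\leq\operatorname{rank}\rho\leq\dim Z_F=k.
\]

Suppose that \(\dof(G-X)=k\), so that \(\rho\) is surjective. Let \(z\) belong
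to a basis of \(Z_F\) defined over \(\K_1\), and write \(z=\rho(h)\). For each
edge \(ix\) of \(G-X\) leaving \(T\), the number
\(n_x\cdot h_x=n_x\cdot z_i\) lies in \(\K\). Apply
Proposition~\ref{prop:key} to the \(0\)-redundant graph \(H-X\). It gives
\(h_x=a+Ap_x\) on \(U\setminus X\), with \(A\) skew-symmetric, and \(a=0\)
because \(h\in\mathcal M_0\). So \(n_x\cdot z_i=0\) for all these edges.

Let \(T_1\) be the set of vertices of \(T\) with a neighbour in
\(O\setminus X\). The vectors \(n_x\), \(x\in O\), are generic over \(\K_1\),
so \(z\) vanishes on \(T_1\). Hence \(Z_F=Z_{F_1}\) for
\(F_1=F\cup K(C\cup T_1)\), and Lemma~\ref{lem:projective} gives
\(\dof(F_1)=k\).

At a generic realisation, the motions of \(F_1\) vanishing on \(C\) form a
space of dimension \(k\), and they also vanish on \(T_1\). Extended by zero,
they are motions of \(G-X\). Together with the trivial motions, they span all
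motions of \(G-X\), since \(\dof(G-X)=k\). So \(X\) is not loose, a
contradiction.
\end{proof}

\begin{claim}\label{cl:chain}
No set \(\{x\}\) with \(x\in O\) is loose.
\end{claim}

\begin{proof}
Let \(X\) be loose, with \(|X|<k\). Each \(x\in O\setminus X\) has at least
\(d\) neighbours in \(U\setminus X\), and these determine its velocity. Hence
\(X\cup\{x\}\) is loose. We show that \(\dof(G-X-x)>\dof(G-X)\) for some such
\(x\).

Suppose not, and let \(G'\) be obtained from \(G-X\) by adding all linked
pairs. For every \(x\in O\setminus X\) we have
\[
  \dof(G'-x)\leq\dof(G-X-x)\leq\dof(G-X)=\dof(G').
\]
Also \(\deg_{G'}(x)\geq d+1\), so \(x\) is simplicial in \(G'\) by
Lemma~\ref{lem:vertex}(1). By \eqref{eq:attach}, the set \(D\cup C\) is then a
clique of \(G'\) for each component \(D\) of \(G[O\setminus X]\). These
cliques share \(d\) vertices, so every motion is trivial on their union
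\(U\setminus X\). This contradicts the looseness of \(X\).

If \(\{x\}\) were loose, then \(\dof(G-x)\geq1\). Applying the above step
\(k-1\) times would give a loose set \(X\) with \(\dof(G-X)\geq k\), contrary
to Claim~\ref{cl:upper}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:exact}]
Let \(D\) be a component of \(G[O]\) with at least two vertices. Let
\(x\in D\), and let \(x'\) be a neighbour of \(x\) in \(D\). Since \(H-x'\) is
globally rigid, \(x\) has at least \(d+2\) neighbours in \(H\), and so at
least \(d+1\) in \(U\). By Claim~\ref{cl:chain}, all pairs in
\(U\setminus\{x\}\) are linked in \(G-x\). Lemma~\ref{lem:vertex}(2) applied
to \(\widehat G\) shows that \(x\) is simplicial in \(\widehat G[U]\). By
\eqref{eq:attach}, the set \(D\cup C\) is a clique of \(\widehat G\).

A component with one vertex is already joined to all of \(C\). So it remains
to show that \(C\) is a clique of \(\widehat G\) when every component of
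\(G[O]\) is a single vertex. Let \(P\) be a generic realisation of \(G\). Let
\(Y\) be the \(k\)-dimensional space of motions of \((F,P)\) vanishing on
\(C\). For \(x\in O\), put
\[
  Y_x=\{z\in Y:(P_i-P_x)\cdot z_i=0\text{ for all }i\in N_G(x)\cap T\}.
\]
Some \(Y_x\) contains the intersection of all the others. Otherwise we could
choose \(z^x\in\bigcap_{x'\ne x}Y_{x'}\setminus Y_x\) for every \(x\), and
these \(|O|>k\) elements of \(Y\) would be linearly independent.

Fix such an \(x\). By Claim~\ref{cl:chain}, every motion of \((G-x,P)\) is the
sum of a trivial motion and a motion vanishing on \(U\setminus\{x\}\). The
restriction of the latter to \(F\) lies in \(Y_{x'}\) for all \(x'\ne x\),
and hence in \(Y_x\). So every motion of \((G-x,P)\) extends to \(G\), and
\(\dof(G-x)\leq\dof(G)\). By both parts of Lemma~\ref{lem:vertex}, the set
\(N_G(x)\) is a clique of \(\widehat G\). It contains \(C\).
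\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put \(e=d-m\), so that \(k=e-\alpha\). We construct a graph \(G_0\) in
dimension \(e\), or in the plane if \(e=1\), and cone it repeatedly to reach
dimension \(d\). Each cone adds one common neighbour of \(u,v\) and raises the
connectivity by one. Theorem~\ref{thm:known}(3) transfers the statements about
global rigidity.

Suppose that \(e\geq2\). Let \(G_0\) consist of two large disjoint cliques,
one containing \(u\) and the other containing \(v\), joined by a matching with
\(\binom{e+1}2\) edges. The matching contains \(uv\) if \(\alpha=1\), and
avoids \(u,v\) otherwise. This graph is \((e+1)\)-connected. It is not
redundantly rigid in \(\R^e\), and so is not globally rigid there.

The graph \(G_0/uv\) is the cone over two cliques joined by \(\binom e2+k\)
disjoint edges. After deleting at most \(k-1\) vertices of these cliques, at
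least \(\binom e2+1\) of the edges remain. Two large cliques joined by
\(\binom e2\) disjoint edges form a rigid graph in \(\R^{e-1}\) \cite{Tay}. So
the remaining graph stays rigid when any further vertex is deleted, and is
therefore globally rigid in \(\R^{e-1}\) \cite{Tanigawa}. Its cone is globally
rigid in \(\R^e\), as required.

Suppose that \(e=1\), so that \(\alpha=0\) and \(k=1\). Let \(G_0\) consist of
the cycle \(12345\), a vertex \(u\) adjacent to \(1,2,4\), and a vertex \(v\)
adjacent to \(1,3,5\). Then \(G_0/uv\) is a wheel, which is globally rigid in
the plane \cite{JJ}. The graph \(G_0\) has \(7\) vertices and \(11\) edges, so
it is not redundantly rigid there. Its minimum degree is three, so a separator
of size two would cut off an edge lying in two triangles. Its only triangles
are \(12u\) and \(15v\), so \(G_0\) is \(3\)-connected.

It remains to give the redundantly rigid examples. For \((d,k)=(3,2)\), take
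any edge \(uv\) of \(K_{5,5}\). This graph is \(5\)-connected and redundantly
rigid in \(\R^3\), but not globally rigid \cite{Connelly91}. Its contraction
is the cone over \(K_{4,4}\), and both \(K_{4,4}\) and \(K_{3,4}\) are
globally rigid in the plane \cite{JJ}.

For \((d,k)=(6,1)\), we use a theorem of Whiteley \cite{Whiteley84}. It says
that a complete bipartite framework with some added edges, in which both
classes affinely span, is infinitesimally rigid unless some quadric contains
all the vertices and the lines of all the added edges. Let \(G\) be obtained
from \(K_{8,8}\) by adding a \(K_5\) in one class and a \(K_3\) in the other.
Choose \(u\) in the \(K_5\), and choose \(v\) in the other class but outside
the \(K_3\). Then \(G\) is \(8\)-connected, and \(u,v\) have four common
neighbours.

Consider a generic realisation in \(\R^6\). The quadrics containing the spans
of both cliques are spanned by products of a linear form vanishing on one span
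and a linear form vanishing on the other. They form a space of dimension
\(2\cdot4=8\), and no nonzero member contains the eight remaining vertices. So
\(G\) is rigid.

The graph \(G\) has \(77\) edges and rank \(75\), so its space of stresses has
dimension two. One stress is the tensor product of the affine dependences of
the two classes. It is nonzero on every edge of \(K_{8,8}\), and its matrix
has rank two. Another is nonzero on every edge of the \(K_8\) formed by the
two cliques, and its matrix has rank one. Thus \(G\) is redundantly rigid.
Every stress matrix has rank at most \(3<16-7\), so \(G\) is not globally
rigid.

Finally, \(G/uv\) is the cone over the graph \(G'\) obtained from \(K_{7,7}\)
by adding a \(K_4\) in one class and a \(K_3\) in the other. In \(\R^5\), the
quadrics containing the spans of these cliques form a space of dimension
\(2\cdot3=6\). Seven vertices lie outside the cliques, so \(G'-x\) is rigid
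for each such vertex \(x\). There is such a vertex in each class. By
Lemma~\ref{lem:vertex}(2), both classes are cliques of \(\widehat{G'}\). Hence
\(G'\) is globally rigid in \(\R^5\), and \(G/uv\) is globally rigid in
\(\R^6\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CdV}
Y. Colin de Verdi\`ere, Sur un nouvel invariant des graphes et un crit\`ere de
planarit\'e, \emph{J. Combin. Theory Ser. B} 50 (1990), 11--21.

\bibitem{Connelly91}
R. Connelly, On generic global rigidity, in \emph{Applied Geometry and
Discrete Mathematics}, DIMACS Ser. 4, Amer. Math. Soc., 1991, 147--155.

\bibitem{Connelly05}
R. Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005),
549--563.

\bibitem{CGT}
R. Connelly, S. J. Gortler and L. Theran, General position stresses,
arXiv:2305.12515.

\bibitem{CW}
R. Connelly and W. Whiteley, Global rigidity: the effect of coning,
\emph{Discrete Comput. Geom.} 43 (2010), 717--735.

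\bibitem{Cruickshank}
J. Cruickshank, Vertex splitting, global rigidity and nondegenerate
equilibrium stresses, arXiv:2611.10919.

\bibitem{CJT}
J. Cruickshank, B. Jackson and S. Tanigawa, Vertex splitting, coincident
realisations and global rigidity of braced triangulations, arXiv:2002.08680.

\bibitem{GHT}
S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global
rigidity, \emph{Amer. J. Math.} 132 (2010), 897--939.

\bibitem{Hendrickson}
B. Hendrickson, Conditions for unique graph realizations, \emph{SIAM J.
Comput.} 21 (1992), 65--84.

\bibitem{JJ}
B. Jackson and T. Jord\'an, Connected rigidity matroids and unique
realizations of graphs, \emph{J. Combin. Theory Ser. B} 94 (2005), 1--29.

\bibitem{JJS}
B. Jackson, T. Jord\'an and Z. Szabadka, Globally linked pairs of vertices in
equivalent realizations of graphs, \emph{Discrete Comput. Geom.} 35 (2006),
493--512.

\bibitem{JS}
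T. Jord\'an and Z. Szabadka, Operations preserving the global rigidity of
graphs and frameworks in the plane, \emph{Comput. Geom.} 42 (2009), 511--521.

\bibitem{JT}
T. Jord\'an and S. Tanigawa, Global rigidity of triangulations with braces,
\emph{J. Combin. Theory Ser. B} 136 (2019), 249--288.

\bibitem{JV}
T. Jord\'an and S. Vill\'anyi, Globally linked pairs of vertices in generic
frameworks, arXiv:2307.04451.

\bibitem{Tanigawa}
S. Tanigawa, Sufficient conditions for the global rigidity of graphs,
\emph{J. Combin. Theory Ser. B} 113 (2015), 123--140.

\bibitem{Tay}
T.-S. Tay, Rigidity of multi-graphs. I. Linking rigid bodies in \(n\)-space,
\emph{J. Combin. Theory Ser. B} 36 (1984), 95--112.

\bibitem{Whiteley84}
W. Whiteley, Infinitesimal motions of a bipartite framework, \emph{Pacific J.
Math.} 110 (1984), 233--255.

\bibitem{Whiteley90}
W. Whiteley, Vertex splitting in isostatic frameworks, \emph{Structural
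Topology} 16 (1990), 23--30.

\bibitem{Whiteley96}
W. Whiteley, Some matroids from discrete applied geometry, in \emph{Matroid
Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996, 171--311.

\end{thebibliography}

\end{document}
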